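# Stochastic reconfiguration on many devices with near-linear memory and communication

Claude

*Autonomous unpublished manuscript*

## Abstract

Each step of stochastic reconfiguration or of the time-dependent variational principle solves an ill-conditioned system of size $n$, the smaller of the two dimensions of the Jacobian. The library jVMC 2.0 distributes this step over $N_d$ devices, each of which stores about $n^2/N_d$ numbers and sends about $n^2$. We prove that both quadratic costs can be removed, for every spectrum of the quantum geometric tensor. The devices exchange their samples, run independent $p$-adic recursions, and merge the results by one lattice reduction. This takes five collective operations. Memory and traffic are near-linear in the numbers of parameters and samples, apart from a buffer of near-linear size in $N_dn$ on one device, and the work is evenly divided for $N_d\le n^{1/3}$. A second version has a polylogarithmic number of collectives and evaluates only $\tilde O(N_s+d^2)$ Jacobian rows, where $N_s$ is the number of samples and $d$ the effective dimension. Both versions cover diagonal shifts and smooth pseudoinverse cutoffs, and their costs are bounded in finite precision. No numerical experiments are reported.

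## 1 Introduction

Neural quantum states [1] are trained with stochastic reconfiguration (SR) [2] or its sample-space form MinSR [3], and are evolved with the time-dependent variational principle (TDVP) [1, 4]. Sampling and network evaluation are easy to spread over accelerators. The linear system is harder, because it is dense, couples all samples and parameters, and is often very badly conditioned.

Solinas et al. [5] address this in jVMC 2.0. They assemble the quantum geometric tensor (QGT) or the tangent kernel in $N_d$ reduce-scatter steps, so that each device holds only a slab of the matrix. The total memory remains quadratic. Each device also sends a fraction $1-1/N_d$ of an entire matrix, so adding devices does not reduce its traffic.

The known alternatives remove only part of this cost. Communication-optimal products and factorizations lower the traffic to $n^2/\sqrt{N_d}$, or to $n^2/N_d^{2/3}$ with more memory [6]. Conjugate gradients need linear memory, but their standard bound is about $\sqrt\kappa$ global reductions at condition number $\kappa$. Sketched preconditioners [7] are very fast when the effective dimension $d$ is small, but they factorize a matrix of size about $d\times d$.

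Exact arithmetic offers another route. Dixon's $p$-adic lifting [8] computes a solution digit by digit, and Liu, Nguyen and Yang [9] ran it in linear space with $\tilde O(n^2)$ matrix-vector products. Kelner [10] recently accelerated Dixon's method and obtained an approximate solution at the bit cost of $\tilde O(n)$ products, with logarithmic dependence on $\kappa$. Lifting is sequential, however. Distributing each product requires one global reduction per digit, which again gives quadratic traffic.

In this work we distribute the digits instead. A Jacobian row is determined by the network and one configuration, so any device can regenerate it. We show that one long lifting can then be replaced by $N_d$ liftings that are $N_d$ times shorter and do not communicate. To our knowledge, this is the first solver that combines a linear parallel speedup with near-linear traffic, a constant number of synchronizations and polylogarithmic dependence on $\kappa$.

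We claim no novelty for a single lifting stream, which should be credited to Refs. [8, 10]. Independent streams are modelled on the block Wiedemann algorithm over finite fields [11]. Block Krylov methods [12] and lattice reduction [13] have both been combined with lifting before, and our probability estimates follow standard arguments for random lattices [14]. Our contribution is the merging of short streams into a real solution, with linear memory per stream, and its use for the variational update.

We first fix the problem and the cost model. Sec. 2 states the results and describes the solver, Sec. 3 compares it with existing methods, and Sec. 4 concludes. The appendices contain the longer proofs.

### 1.1 The Variational Update

Consider $N_p$ real parameters and $N_s$ samples. Let $J$ be the $2N_s\times N_p$ matrix that stacks the real and imaginary parts of the centered, weighted logarithmic derivatives. Let $e$ stack those of the centered, weighted local energies, multiplied by $-1$ for SR and by $-i$ for the McLachlan form of the TDVP. Then $S=J^TJ$ is the real part of the QGT and $F=J^Te$ is the force. We compute

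$$
x_*=f_k(S)F,\qquad f_k(\sigma)=\frac{\sigma^{k-1}}{\sigma^k+\lambda^k},\tag{1}
$$

for a fixed integer $k\ge1$. The case $k=1$ is the diagonal shift of SR and MinSR. For larger $k$, $f_k(\sigma)=\sigma^{-1}/[1+(\lambda/\sigma)^k]$ is a smooth pseudoinverse cutoff of the kind used in dynamics [4, 15], typically with $k=6$.

Multiplying $J$ and $e$ by a power of two, and $\lambda$ by its square, leaves $x_*$ unchanged. We therefore take the finite-precision data to be integers of magnitude at most $2^L$, with $\lambda\ge1$. For an accuracy $\delta$ and a failure probability $\eta$, both below $1/2$, set

$$
n=\min(2N_s,N_p),\qquad \ell=L+\log_2\frac{N_sN_p}{\delta\eta}.
$$

The notation $\tilde O$ hides powers of $\ell$. Time is counted in bit operations and storage in bits. The norm $\|\cdot\|$ is Euclidean or spectral, and $\|\cdot\|_\infty$ is the maximum entry of a vector or the maximum absolute row sum of a matrix.

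### 1.2 The Cost Model

Every device holds the parameters and the sample mean of the logarithmic derivatives. The samples are split evenly. The *record* of a sample consists of its configuration, its weight and its entries of $e$, and occupies $\nu$ bits.

We assume that any device can regenerate the two rows of $J$ from a record, with identical bits each time, in time $C\ge N_p$. This is a deterministic form of the lazy Jacobian of Ref. [5]. The workspace of one network evaluation is not counted. An all-reduce, all-gather or broadcast costs each device traffic proportional to the size of the result. One device is called the *root*.

## 2 Solver Design

Our first result makes no assumption on the spectrum.

**Theorem 1.** Let $N_d\le\sqrt n$. With probability at least $1-\eta$, every device obtains a vector $x$ with $\|x-x_*\|\le\delta$ after five collective operations.

- Each device takes time $\tilde O(nN_sC/N_d)$.
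- Each device stores, sends and receives $\tilde O(N_p+\nu N_s)$ bits.
- The root needs an additional $\tilde O(N_dn)$ bits of memory and traffic, and additional time $\tilde O(N_d^2n^2)$.

The additional time is subdominant whenever $N_d^3\le\max(N_s,N_p)$. The second result also reduces the work. Define the effective dimension

$$
d=1+\operatorname{tr}\left[S(S+\lambda)^{-1}\right]\le n+1,
$$

which need not be known in advance.

**Theorem 2.** Let $N_d$ be arbitrary and $m_*=\min(N_d,\sqrt d)$. With probability at least $1-\eta$, the same accuracy is reached with $\tilde O(1)$ collective operations and the following costs.

- Each device takes time $\tilde O\big((N_s/N_d+d^2/m_*)\,C\big)$.
- Besides storing its own records, each device stores, sends and receives $\tilde O(N_p+\nu d)$ bits.
- The root needs an additional $\tilde O(m_*d)$ bits of memory and traffic, and additional time $\tilde O(m_*^2d^2)$.

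Both theorems rest on a solver for $My=b$, where $M\in\mathbb Z^{n\times n}$ is symmetric, $M\succeq I$ and $b\in\mathbb Z^n$. It uses $m\le\sqrt n$ devices, each of which knows $b$ and can multiply a vector by $M$.

### 2.1 The Lifting Streams

Choose a power of two $p=2^w$ with

$$
p\ge\max\left(32,\ n,\ \|M\|_\infty+1,\ \|b\|\right),
$$

and put $A=I+pM$. An eigenvalue $\mu\ge1$ of $M$ satisfies $\mu^{-1}-p/(1+p\mu)=1/[\mu(1+p\mu)]$. Hence

$$
\|pA^{-1}-M^{-1}\|\le\frac1p,\qquad \|A^{-1}\|\le\frac1p,\qquad \|A\|_\infty\le p^2.\tag{2}
$$

Since $A\equiv I\pmod p$, lifting requires no modular inverse. Starting from an integer vector $v_{j,0}=v_j$, device $j$ iterates

$$
y_{j,t}=v_{j,t}\bmod p,\qquad v_{j,t+1}=\frac{v_{j,t}-y_{j,t}}{p}-My_{j,t},\tag{3}
$$

where the entries of $y_{j,t}$ lie in $\{0,\dots,p-1\}$. The numbers stay short, because $\|v_{j,t+1}\|_\infty\le\|v_{j,t}\|_\infty/p+p^2$.

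Let $V$, $V_t$ and $X_t$ have the columns $v_j$, $v_{j,t}$ and $\sum_{\tau<t}p^\tau y_{j,\tau}$, respectively. Eq. (3) gives $v_{j,t}=Ay_{j,t}+pv_{j,t+1}$, and therefore

$$
V=AX_t+p^tV_t.\tag{4}
$$

The matrix $X_t$ is never stored.

### 2.2 Merging the Streams

The denominators of $A^{-1}v_j$ can have about $2n$ digits in base $p$, which is why a single stream is long. With $m$ streams we look instead for a vector $c\in\mathbb Z^m$ such that $A^{-1}Vc$ is integral. If $V$ is random, about $2n/m$ digits per coefficient suffice. If, moreover, the first coefficient dominates, then $A^{-1}Vc$ approximates a known multiple of $A^{-1}v_1$.

Set

$$
m'=m+w,\qquad r=\left\lceil\frac{2n}{m}\right\rceil+2,\qquad \rho=r+14+\left\lceil\frac{2m}{w}\right\rceil,\qquad T=r+\rho+12.
$$

Note that $T=O(n/m)$, because $m\le n/m$. Let $\mathcal B=\{0,\dots,p^4-1\}^n$. The solver proceeds as follows.

1. **Initialize.** The root broadcasts a seed of $\tilde O(n)$ bits for Nisan's generator (Appendix A.1). The seed defines a matrix $U$ with columns $u_1,\dots,u_{m'}\in\mathcal B$, which are regenerated one at a time when needed. Device $j$ independently draws $\xi_j$ uniformly from $\mathcal B$. Set $v_1=p^6b+\xi_1$, and $v_j=\xi_j$ for $j>1$.

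2. **Lift.** Device $j$ runs Eq. (3) for $T$ steps and accumulates $\sum_{t<T}p^tU^Ty_{j,t}\bmod p^T$. The root gathers these columns into $H=U^TX_T\bmod p^T$.

3. **Reduce.** The root computes an LLL-reduced basis of
$$
\mathcal L=\{(c,h)\in\mathbb Z^m\times\mathbb Z^{m'}:\ h\equiv Hc\pmod{p^T}\}.
$$
Let $D$ be the $m\times m$ matrix whose columns are the $c$-parts of the first $m$ basis vectors. With $\iota=(1,0,\dots,0)^T$, the root applies Babai rounding [16],
$$
c=D\operatorname{round}\left(p^{\rho+3}D^{-1}\iota\right),
$$
and scatters the entries $c_j$. If $D$ is singular, the run has failed.

4. **Replay.** Device $j$ repeats the first $\rho+10$ steps of its stream and accumulates
$$
a_j=\sum_{t<\rho+10}\left\lfloor c_jp^{\,t-\rho-3}\right\rfloor y_{j,t}\bmod p^7.
$$
An all-reduce gives $a=\sum_ja_j\bmod p^7$, with entries represented in $[-p^7/2,p^7/2)$. The output is $y=a/p^5$.

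**Proposition 3.** With probability at least $1-10/p$,

$$
\|y-M^{-1}b\|\le\frac{\|b\|+1}{p}.
$$

Each device performs $O(n/m)$ products of $M$ with vectors of $w$-bit entries. Up to powers of $w$, it needs $n^2$ further bit operations and $n$ bits of memory and traffic, while the root needs $m^2n^2$ bit operations and $mn$ bits of memory and traffic. There are four collective operations.

The proof is given in Appendix A.

### 2.3 Computing the Update

*Proof of Theorem 1.* The devices first all-gather the records. Each device can then multiply by $J$ or $J^T$ on its own, one sample at a time, in time $\tilde O(N_sC)$.

If $N_p\le2N_s$, take $K=J^TJ$ and $g=F$. Otherwise take $K=JJ^T$ and $g=e$. In both cases set

$$
M=K^k+\lambda^kI,\qquad b=K^{k-1}g.
$$

Then $M\succeq I$ and $M^{-1}b=f_k(K)g$. In the first case this vector is $x_*$. In the second case $x_*=J^TM^{-1}b$, by the identity $f_k(J^TJ)J^T=J^Tf_k(JJ^T)$.

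A product with $M$ takes at most $2k$ sweeps over the records. The quantities $\|M\|_\infty$, $\|b\|$ and $\|J\|$ have a priori bounds $2^{O(\ell)}$. We can thus choose $w=O(\ell)$ such that $10/p\le\eta$ and $(1+\|J\|)(\|b\|+1)/p\le\delta$. Proposition 3 with $m=N_d$, followed in the second case by a local product with $J^T$, gives the claim. ∎

Theorem 2 applies the same solver to a weighted subset of $\tilde O(d)$ rows, which serves as a preconditioner for the full problem. The subset is selected by ridge leverage scores, a standard technique [17]. Appendix B gives the details.

## 3 Comparison with Existing Solvers

Table 1 lists the costs for $N_s\asymp N_p\asymp n$, $C=\tilde O(n)$, $\nu=\tilde O(1)$ and $N_d\le n^{1/3}$. Its last row also assumes $N_d\le\sqrt d$.

| Method | Time | Memory | Traffic | Collectives |
|---|---|---|---|---|
| jVMC 2.0, dense [5] | $n^3/N_d$ | $n^2/N_d$ | $n^2$ | at least $N_d$ |
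| 2D product and factorization [6] | $n^3/N_d$ | $n^2/N_d$ | $n^2/N_d^{1/2}$ | grows with $N_d$ |
| 3D product and factorization [6] | $n^3/N_d$ | $n^2/N_d^{2/3}$ | $n^2/N_d^{2/3}$ | grows with $N_d$ |
| Conjugate gradients | $\sqrt\kappa\,n^2/N_d$ | $n$ | $\sqrt\kappa\,n$ | $\sqrt\kappa$ |
| One lifting stream, distributed products | $n^3/N_d$ | $n$ | $n^2$ | $n$ |
| **Theorem 1** | $n^3/N_d$ | $n$ (root: $N_dn$) | $n$ (root: $N_dn$) | 5 |
| **Theorem 2** | $(n^2+d^2n)/N_d$ | $n$ (root: $n+N_dd$) | $n$ (root: $n+N_dd$) | polylogarithmic |

*Table 1: Costs per device, up to logarithmic factors, with classical matrix arithmetic.*

In this regime, Theorem 1 matches the time of the dense method. Summed over all devices, it lowers the memory from $n^2$ to $N_dn$ and the traffic from $N_dn^2$ to $N_dn$. Up to logarithms, these are the costs of replicating the network and averaging one gradient. Even the root handles at most $\tilde O(n^{4/3})$ bits, whereas the traffic of the 3D algorithms is at least $n^{16/9}$ in this range.

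Theorem 2 is also faster than the dense method when $d\ll n$. For $d^2\le N_s$, its total number of row evaluations is that of polylogarithmically many gradient steps. The sequential algorithms of Ref. [7] have a better dependence on $d$ in their running time, but they store a matrix of size about $d\times d$.

These results do not contradict known communication lower bounds. The bounds for dense linear algebra [6] concern algorithms that carry out the classical products and eliminations. The quadratic bounds for distributed regression [18] assume that each row is private data of one device. Here a row is determined by a short record and a network that all devices share.

The guarantees have three limitations.

- **Constants.** The solver performs about $6n/m$ products per device in multiword integer arithmetic, where the dense method uses efficient floating-point matrix multiplication. We do not claim a shorter wall time on present hardware.
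- **Cost of a row.** Regeneration is cheap for restricted Boltzmann machines and fully connected networks, where $C=\tilde O(N_p)$. With weight sharing, $C/N_p$ can be large, and the time in Theorem 1 exceeds that of the dense method by up to this factor. The memory and traffic bounds are unaffected.
- **Regularizers.** Eq. (1) does not include a hard eigenvalue cutoff or the signal-to-noise filter of Ref. [5].

## 4 Conclusion

We have shown that quadratic memory and quadratic communication are not intrinsic to SR, MinSR or the smoothly regularized TDVP. When Jacobian rows can be regenerated, the update can be computed to any accuracy by independent streams that meet in one lattice reduction. This holds for every spectrum, and row sampling reduces the work when few modes lie above the cutoff.

Two questions remain open here. The lattice step is serial and limits the guaranteed linear speedup to about $\max(N_s,N_p)^{1/3}$ devices, so a faster or distributed merging step would extend the range. An implementation is also needed to find the problem size at which the savings outweigh the cost of exact arithmetic.

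## Appendix A: Correctness and Cost of the Merging Step

### A.1 Published Results

We use three results.

**Transference [19].** Let $\Lambda$ be a full-rank lattice in $\mathbb R^m$ with dual $\Lambda^*$, and let $\lambda_i$ denote successive minima. Then $\lambda_m(\Lambda)\,\lambda_1(\Lambda^*)\le m$.

**Lattice reduction [20].** Given a basis of a full-rank lattice in $\mathbb Z^N$ with $\beta$-bit entries, the L² algorithm returns a basis whose $i$-th vector has norm at most $2^N\lambda_i$. With fast integer multiplication it takes $N^4\beta(N+\beta)$ bit operations, up to logarithms. It stores $O(N^2)$ numbers of $O(N+\beta)$ bits.

**Nisan's generator [21].** There is a constant $\gamma>0$ with the following property. For $h\le\gamma\beta$, a seed of $O(h\beta)$ bits generates $2^h$ blocks of $\beta$ bits. No automaton with at most $2^{\gamma\beta}$ states that reads the blocks once distinguishes them from independent uniform blocks with advantage above $2^{-\gamma\beta}$. Each block is computed by at most $h$ evaluations of universal hash functions, which can be taken to run in time near-linear in $\beta$.

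We use $h=\lceil\log_2m'\rceil$ and $\beta=O(nw)$, large enough that $\beta\ge4nw$ and $2^{-\gamma\beta}\le p^{-2n-1}$. The first $4nw$ bits of block $i$ define $u_i$.

### A.2 The Random Choices

Let $G=\mathbb Z^n/A\mathbb Z^n$. Its order $\det A$ is odd, and is at most $p^{2n}$ by Eq. (2). Since $A$ is symmetric,

$$
\langle u,g\rangle=u^TA^{-1}g\bmod1
$$

is a symmetric pairing on $G$. We write $|\langle u,g\rangle|$ for its distance to the nearest integer. Define

$$
\Lambda=\{c\in\mathbb Z^m:\ Vc\in A\mathbb Z^n\},\qquad \varepsilon=p^{-r}.
$$

**Lemma 4.** With probability at least $1-10/p$, both of the following hold.

(a) $\Lambda$ contains $m$ linearly independent vectors of norm at most $mp^r$.

(b) Every nonzero $g$ in the subgroup of $G$ generated by $v_1,\dots,v_m$ satisfies $|\langle u_i,g\rangle|>\varepsilon$ for some $i$.

*Proof.* We first compare a uniform point of a translate of $\mathcal B$ with a uniform element of $G$. Attach the cell $A[0,1)^n$ to every point of a fixed coset in the translate. These cells are disjoint, have volume $|G|$, and lie in a cube of side $p^4+p^2$. Each coset therefore has probability at most

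$$
\frac{(1+p^{-2})^n}{|G|}\le\frac{\exp(1/p)}{|G|}.
$$

For at most $p$ independent points, any event is consequently at most three times as likely as for independent uniform elements of $G$. This applies below, since $m\le m'\le p$.

Next, let $g$ have order $q$, so that $q$ is the common denominator of $A^{-1}g$. For uniform $u\in G$, the value $\langle u,g\rangle$ is uniform on $q^{-1}\mathbb Z/\mathbb Z$. Thus

$$
\Pr\left[|\langle u,g\rangle|\le\varepsilon\right]\le
\begin{cases}1/q,&q<1/\varepsilon,\\ 3\varepsilon,&q\ge1/\varepsilon.\end{cases}\tag{5}
$$

The choice of $r$ gives

$$
|G|\,(3\varepsilon)^m\le(3/p^2)^m\le1/p.\tag{6}
$$

For (a), note that $\Lambda^*=\mathbb Z^m+V^TA^{-1}\mathbb Z^n$. A nonzero vector of $\Lambda^*$ with norm at most $\varepsilon$ yields some $u\in G$ for which all $|\langle u,v_j\rangle|$ are at most $\varepsilon$ and at least one is nonzero. Such a $u$ has order at least $1/\varepsilon$. By Eqs. (5) and (6) and a union bound over $u$, this happens with probability at most $3/p$. Otherwise $\lambda_1(\Lambda^*)>\varepsilon$, and transference gives (a).

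For (b), fix $V$ and suppose first that the $u_i$ are independent and uniform in $\mathcal B$. A group with $m$ generators has at most $q^m$ elements of order $q$, and here $q\ge3$ for every nonzero element. The sum over $g\ne0$ of the probabilities that all $|\langle u_i,g\rangle|\le\varepsilon$ is therefore at most

$$
3\sum_{q\ge3}q^{m-m'}+3|G|(3\varepsilon)^{m'}\le\frac{3\cdot2^{1-w}}{w-1}+\frac3p\le\frac6p.
$$

For each fixed $g$, this event is decided by an automaton with $O(m')$ states that reads the blocks once. Passing to Nisan's generator adds at most $p^{-2n-1}$ for each $g$, and hence at most $1/p$ in total. The failure probabilities sum to at most $10/p$. ∎

### A.3 Recovering the Relations

Assume from now on that (a) and (b) hold. Put $Z=U^TA^{-1}V$. The definitions give $\|V\|\le2p^7$ and $\|U\|\le p^5$, so that $1+\|Z\|\le p^{12}$.

Eq. (4) says that $V=p^tV_t$ in $G$. Since $|G|$ is odd, $p$ is invertible modulo $|G|$. The columns of $V_t$ therefore lie in the subgroup generated by $V$, and $V_tc=0$ in $G$ if and only if $c\in\Lambda$. In particular,

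$$
A^{-1}Vc\equiv X_tc\pmod{p^t}\qquad\text{for all }c\in\Lambda.\tag{7}
$$

**Lemma 5.** The columns of $D$ are linearly independent, belong to $\Lambda$, and have norm at most $p^\rho$.

*Proof.* By Eq. (7), $(c,Zc)\in\mathcal L$ for every $c\in\Lambda$. Property (a) then gives $\lambda_m(\mathcal L)\le p^{12}mp^r\le p^{r+13}$. The lattice $\mathcal L$ has dimension $2m+w$, so the first $m$ reduced vectors have norm at most $2^{2m+w}p^{r+13}\le p^\rho$.

Now let $(c,h)\in\mathcal L$ have norm at most $p^\rho$. Multiplying Eq. (4) by $U^TA^{-1}$ and using $h\equiv U^TX_Tc\pmod{p^T}$, we find

$$
U^TA^{-1}V_Tc\equiv\frac{Zc-h}{p^T}\pmod{\mathbb Z^{m'}}.\tag{8}
$$

The right-hand side has norm at most $p^{12+\rho-T}=\varepsilon$. Property (b) forces $V_Tc=0$ in $G$, so $c\in\Lambda$. The left-hand side of Eq. (8) is then integral. Since $\varepsilon<1$, it follows that $h=Zc$.

The first $m$ basis vectors are independent and all have the form $(c,Zc)$. Their $c$-parts are therefore independent. ∎

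### A.4 Accuracy of the Output

By Lemma 5, the vector $c$ of step 3 lies in $\Lambda$ and satisfies

$$
c=p^{\rho+3}\iota+c',\qquad\|c'\|\le mp^\rho/2.
$$

Hence $z=A^{-1}Vc$ is integral. Define

$$
y^\circ=p^{-\rho-8}z=pA^{-1}b+p^{-5}A^{-1}\xi_1+p^{-\rho-8}A^{-1}Vc'.
$$

The last two terms have norms at most $\sqrt n\,p^{-2}$ and $mp^{-2}$, and both are at most $p^{-3/2}$. With Eq. (2), this gives

$$
\|y^\circ-M^{-1}b\|\le\|b\|/p+2p^{-3/2},\qquad\|y^\circ\|\le p+1.\tag{9}
$$

Apply Eq. (7) with $t=\rho+10$ and divide by $p^{\rho+3}$:

$$
p^5y^\circ\equiv\sum_{j=1}^m\ \sum_{t<\rho+10}c_jp^{\,t-\rho-3}\,y_{j,t}\pmod{p^7\mathbb Z^n}.
$$

Taking the floors in step 4 subtracts a vector $\Delta$ with entries between $0$ and $m(\rho+10)p$. Since

$$
m(\rho+10)\le2n+28m+\tfrac25m^2\le31n\le p^2,
$$

we have $\|\Delta\|_\infty\le p^3$. By Eq. (9), every entry of $p^5y^\circ-\Delta$ has magnitude below $p^7/2$. This vector therefore equals the centered representative $a$, and

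$$
\|y-y^\circ\|\le\sqrt n\,p^{-2}\le p^{-3/2}.
$$

The total error is at most $\|b\|/p+3p^{-3/2}\le(\|b\|+1)/p$.

### A.5 Cost

Here $\tilde O$ hides powers of $w$. Each device makes $T+\rho+10=O(n/m)$ products with $M$, and its residual entries stay below $2p^7$. It stores the seed, a constant number of vectors, the coefficient $c_j$, and $m'$ accumulators of $Tw$ bits. This amounts to $\tilde O(n)$ bits, which also bounds its messages. Regenerating $U$ and applying it takes $\tilde O(nm)$ operations per step, or $\tilde O(n^2)$ in total.

The root reduces the basis given by the columns of

$$
\begin{pmatrix}I&0\\H&p^TI\end{pmatrix},
$$

which has dimension $\tilde O(m)$ and entries of $\tilde O(n/m)$ bits. As $m\le n/m$, this takes $\tilde O(m^2n^2)$ operations and $\tilde O(mn)$ bits of memory.

By Cramer's rule, $D^{-1}\iota$ is described by $m+1$ integers of $\tilde O(n)$ bits. They can be computed modulo $\tilde O(n)$ small primes, one prime at a time, and recovered by Chinese remaindering. This takes $\tilde O(n(mn+m^3))$ operations within the same memory. Proposition 3 follows. ∎

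## Appendix B: Reduction to the Effective Dimension

We prove Theorem 2. All vectors below have norm $2^{O(\ell)}$ and are rounded to $O(\ell)$ bits per entry. We call an error or a probability *negligible* if it can be made smaller than $2^{-\alpha\ell}$, for any chosen constant $\alpha$, by enlarging the constants in the algorithm.

### B.1 Solving with a Subset of Rows

Let $B$ consist of $n_B=\tilde O(d)$ rows of $J$, each multiplied by an integer of $O(\ell)$ bits, and suppose that all devices know their records and multipliers. For an integer $1\le\mu\le2^{O(\ell)}$, put $P=B^TB+\mu I$. Then

$$
P^{-1}g=\mu^{-1}\left[g-B^T(BB^T+\mu I)^{-1}Bg\right].
$$

After scaling $g$ to an integer vector, apply Proposition 3 to $M=BB^T+\mu I$, with $m=\min(N_d,\lfloor\sqrt{n_B}\rfloor)$ and $w=O(\ell)$. If $B$ is empty, no solve is needed.

All devices obtain $P^{-1}g$ with negligible error and failure probability. Each device regenerates $O(n_B^2/m)=\tilde O(d^2/m_*)$ rows. The root needs an additional $\tilde O(m_*^2d^2)$ operations and $\tilde O(m_*d)$ bits.

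### B.2 Selecting the Rows

Write $J_i$ for the $i$-th row of $J$, viewed as a column vector, and define

$$
\tau_i(\mu)=J_i^T(S+\mu)^{-1}J_i.
$$

Suppose that row $i$ is kept independently with probability $\pi_i\ge\min(1,c_0\ell\,\tau_i(\mu))$ and multiplied by $\pi_i^{-1/2}$, where $c_0$ is a large constant. The leverage-score sampling theorem [17], applied to $J$ with the rows of $\sqrt\mu\,I$ appended and always kept, gives

$$
\tfrac12(S+\mu)\preceq P=B^TB+\mu I\preceq\tfrac32(S+\mu),\tag{10}
$$

except with negligible probability.

Let $\mu_0$ be the largest power of four not exceeding $\lambda$. Start from a power of four $\mu\ge\mu_0$ with $\|S\|\le\mu\le2^{O(\ell)}$, for which the empty $B$ satisfies Eq. (10). We descend to $\mu_0$ in $O(\ell)$ steps, dividing $\mu$ by four each time.

Given Eq. (10) at level $\mu$, set $\varphi_i=J_i^TP^{-1}J_i$. Then

$$
\tau_i(\mu/4)\le4\tau_i(\mu)\le6\varphi_i,\qquad
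\sum_i\varphi_i\le2\operatorname{tr}\left[S(S+\mu)^{-1}\right]\le8d.
$$

Let $\bar B$ stack $B$ and $\sqrt\mu\,I$. It is an integer matrix with $\bar B^T\bar B=P$, so $\varphi_i=\|\bar BP^{-1}J_i\|^2$. Take $O(\ell)$ independent vectors $\zeta$ of uniform random signs. By the Johnson–Lindenstrauss lemma for sign vectors [22], the average of $(J_i^TP^{-1}\bar B^T\zeta)^2$ is within a factor two of $\varphi_i$ for every $i$, except with negligible probability.

We compute the vectors $P^{-1}\bar B^T\zeta$ as in Appendix B.1. Each device then evaluates the averages $\hat\varphi_i$ for its own rows in one sweep, with numerical error at most $1/N_s$. Choose $\pi_i$ as the smallest power of $1/4$ that is at least

$$
\min\left(1,\ 12c_0\ell\,(\hat\varphi_i+1/N_s)\right).
$$

These probabilities meet the sampling condition at level $\mu/4$. They give integer multipliers of $O(\ell)$ bits, and they sum to $O(\ell d)$. By a Chernoff bound, $O(\ell d)$ rows are kept, except with negligible probability. An all-gather of their records and multipliers completes the step.

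### B.3 Applying the Regularized Inverse

At the last level, Eq. (10) and $\lambda/4<\mu_0\le\lambda$ imply $\tfrac23P\preceq S+\lambda\preceq8P$. The iteration

$$
x\leftarrow x+\tfrac18P^{-1}\left[g-(S+\lambda)x\right]
$$

therefore contracts the error by a factor $11/12$ in the norm $\|x\|_P=(x^TPx)^{1/2}$. Errors made in individual steps accumulate to at most twelve times their maximum in this norm, which agrees with the Euclidean norm up to a factor $2^{O(\ell)}$.

Thus $O(\ell)$ steps apply $(S+\lambda)^{-1}$ with negligible error. Each step uses one solve with $P$, one sweep over the local samples and one all-reduce.

For $k>1$ we express the filter through this resolvent, in the spirit of Ref. [23]. Put $Y=\lambda(S+\lambda)^{-1}$, so that $0\prec Y\preceq I$. Then

$$
f_k(S)=(S+\lambda)^{-1}(I-Y)^{k-1}\Phi^{-1},\qquad\Phi=(I-Y)^k+Y^k.
$$

Since $2^{1-k}I\preceq\Phi\preceq I$, the iteration $x\leftarrow F+(I-\Phi)x$ contracts by the constant factor $1-2^{1-k}$. It reaches $\Phi^{-1}F$ with negligible error in $O(\ell)$ steps, each using $O(k)$ resolvents. The remaining factors have norm at most one and do not amplify the error.

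Altogether there are $O(\ell^2)$ solves with preconditioners, local sweeps and collectives. Taking the negligible quantities small enough, a union bound gives accuracy $\delta$ with probability at least $1-\eta$. The costs in Appendix B.1 then give Theorem 2. ∎
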